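# Universal thresholds in the Beilinson–Gaitsgory theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beilinson and Gaitsgory proved that a coherent lattice in $j_*(M[s]f^s)$ specializes to $j_!$ for $s\gg0$ and to $j_*$ for $s\ll0$. Their thresholds depend on an unknown $b$-function. For the canonical lattice of a flat connection of rank $\rho$ on an $n$-fold, we replace them by constants independent of $f$. If the connection has slopes at most $\kappa$, the fibre is $j_!$ whenever $\operatorname{Re}s\ge(\kappa+1)(\rho-1)/2$. This constant is optimal for all $\rho$, $\kappa$ and $n\ge2$. If the connection is regular, the fibre is $j_*$ whenever $\operatorname{Re}s\le-(n+\rho-1)$. The results hold for several functions, and we also identify the fibres at exponents of mixed sign.

## 1. Results

### 1.1. Setting and previous work

Let $X$ be a smooth variety of dimension $n$ over an algebraically closed field $k$ of characteristic $0$. Let $f_1,\dots,f_r$ be nonzero regular functions, $D$ the reduced divisor of their product, and $j:U=X\setminus D\hookrightarrow X$. Put $R=k[s_1,\dots,s_r]$ and $\mathbf 1=(1,\dots,1)$. Fix a $\mathbb Q$-linear map $\operatorname{Re}:k\to\mathbb R$ with $\operatorname{Re}1=1$, for example the real part if $k=\mathbb C$.

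For a holonomic $\mathscr D_U$-module $M$, put $\mathcal M=j_*(M[s]f^s)$, where $f^s=\prod f_i^{s_i}$. A *lattice* is a coherent $\mathscr D_X[s]$-submodule $N\subset\mathcal M$ with $N|_U=\mathcal M|_U$. Write $N_\lambda$ for its fibre and $N_{(\lambda)}$ for its localization at $\lambda\in k^r$.

For $r=1$, the main theorem of [BG] gives a finite union $\Lambda$ of cosets of $\mathbb Z$ with the following properties. Outside $\Lambda$ one has $j_!(Mf^\lambda)=N_\lambda=j_*(Mf^\lambda)$. Within $\Lambda$, the first equality holds for $\lambda\gg0$ and the second for $\lambda\ll0$.

The best related results I know are of two kinds.

* **Qualitative results for several functions.** Wu and Zhou [WZ] treat regular holonomic modules deep in the positive and negative orthants. Wu [Wu] constructs relative minimal and maximal extensions of holonomic modules. Davis and Yang [DY] construct multivariate $V$-filtrations, which provide $R$-flat lattices with a wall and chamber structure.
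* **Explicit results for $M=\mathcal O_U$.** The roots of $b_f$ are negative [Ka1], and for $n\ge2$ they exceed $-n$ [Sai]. Bounds for several functions are due to Budur, van der Veer and Van Werde [BVV] and to Guo and Xiang [GX].

I know of no earlier thresholds for general connections that are independent of the singularities of $D$.

### 1.2. Two definitions

Let $E$ be a flat connection of rank $\rho$ on $U$. Let $S=\{y=0\}$ be a prime divisor on a smooth model of $X$. Over a finite extension of the completed function field, the Levelt–Turrittin theorem gives a basis $b_j$ in which $\nabla_{y\partial_y}$ has matrix $y\partial_y\Phi+\Gamma$. Here $\Phi$ is diagonal, and $\Gamma$ is a constant Jordan matrix commuting with $\Phi$, with diagonal entries $\gamma_j$. The *order* of a section is
$$w_S\Big(\sum c_jb_j\Big)=\min_j\,(\operatorname{ord}_Sc_j+\operatorname{Re}\gamma_j).$$
The *slopes* are the pole orders of the entries of $\Phi$. If $E$ is regular, its *exponents* along $S$ are the residue eigenvalues of its logarithmic extensions. They form finitely many cosets of $\mathbb Z$.

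The Deligne–Malgrange extension [De, Mal] is the coherent sheaf
$$\overline E=\{e\in j_*E:\ w_S(e)\ge0\text{ for every component }S\text{ of }D\}.$$
It is determined at the generic points of $D$. We call
$$N^{\rm can}=\mathscr D_X[s]\cdot\overline Ef^s$$
the *canonical lattice*. For $E=\mathcal O_U$ it is $\mathscr D_X[s]f^s$.

Next let $0\ne\xi\in\mathbb Z^r$. Consider
$$U\xrightarrow{\ \gamma=(j,f^\xi)\ }X\times\mathbb G_m\xrightarrow{\ u\ }X\times\mathbb A^1\xrightarrow{\ \mathrm{pr}\ }X,\qquad j_\xi:=\mathrm{pr}_*\,u_!\,\gamma_*.$$
This is a relative form of Deligne's fibre functor [Katz]. If all $\xi_i>0$, then $f^\xi$ is regular with zero set $D$, so $j_\xi=j_!$. If all $\xi_i<0$, then $u\gamma$ is a closed embedding, so $j_\xi=j_*$.

We say that $N$ *specializes to $j_\xi$ at $\lambda$* if $\operatorname{Tor}^R_i(N,k_\lambda)=0$ for $i>0$ and the identity on $U$ extends to an isomorphism $N_\lambda\cong j_\xi(Mf^\lambda)$.

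### 1.3. Main theorems

Let $\kappa\ge0$ be an integer bounding the slopes of $E$ along the components of $D$. If $E$ is regular, take $\kappa=0$, and let $\beta\in[0,1)$ be the largest fractional part of $\operatorname{Re}\alpha$ for an exponent $\alpha$ along a component of $D$. Put
$$t_!=\frac{(\kappa+1)(\rho-1)}2,\qquad t_*=n+\rho-2+\beta.$$

Log resolutions $\pi:Y\to X$ of $D$ are always projective and isomorphisms over $U$. For a component $S$ of $B=\pi^{-1}(D)_{\rm red}$, put
$$d_S=\operatorname{ord}_S\pi^*D,\qquad L_S(s)=\sum_i\operatorname{ord}_S(f_i)\,s_i.$$

**Theorem 1.**

(a) *Let $E$ be any flat connection. If $\operatorname{Re}\lambda_i\ge t_!$ for all $i$, then $N^{\rm can}$, and every lattice contained in it, specializes to $j_!$ at $\lambda$.*

(b) *Let $E$ be regular. If $\operatorname{Re}\lambda_i<-t_*$ for all $i$, then $N^{\rm can}$ specializes to $j_*$ at $\lambda$.*

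(c) *Let $E$ be regular and fix a log resolution. Suppose that, whenever $-L_S(\lambda)$ is an exponent along $S$,*
$$\operatorname{Re}L_S(\lambda)\ge t_!\,d_S\qquad\text{or}\qquad\operatorname{Re}L_S(\lambda)<-t_*\,d_S .$$
*Then $N^{\rm can}$ specializes to $j_\xi$ at $\lambda$ for every $\xi\neq0$ satisfying $L_S(\xi)>0$ in the first case and $L_S(\xi)<0$ in the second.*

Part (c) excludes only finitely many explicit hyperplanes. A suitable $\xi$ always exists: take a positive multiple of a rational vector close to $\operatorname{Re}\lambda+\varepsilon\mathbf 1$, with $\varepsilon>0$ small.

**Theorem 2.** *Let $r=1$ and $n\ge2$. For every $\rho$ and $\kappa$, Theorem 1(a) fails if $t_!$ is replaced by a smaller constant. Theorem 1(b) fails, even with $\beta=0$, if $t_*$ is replaced by a constant smaller than $\max\{n-1,(\rho+1)/2\}$.*

Thus $t_!$ is exactly optimal. The value $n+\rho-2$ is optimal for $\rho=1$ and within a factor $3$ in general. I do not determine its exact optimum for $\rho>1$, and I do not prove (b) or (c) for irregular connections.

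**Corollary 3.** *Let $r=1$. For every integer $m\ge t_!$,*
$$j_!E=N^{\rm can}/(s-m)N^{\rm can},\qquad j_{!*}E=\mathscr D_X\cdot f^m\overline E.$$
*The roots of the minimal polynomial of $s$ on $\mathscr D_X[s]\overline Ef^s/\mathscr D_X[s]\overline Ef^{s+1}$ have real part less than $t_!$. If $E$ is regular, their real parts exceed $-(n+\rho)$, and $j_*E=\mathscr D_X\cdot f^{-(n+\rho-1)}\overline E$.*

So the algorithm for $j_!$ proposed in [BG] needs neither a $b$-function nor a resolution when $M$ is a connection.

Our identification of the fibres also gives a qualitative statement for all holonomic modules. For $r=1$ it is the theorem of [BG].

**Theorem 4.** *For every holonomic $M$ there are finitely many pairs $(L,\alpha)$, with $L\ne0$ a linear form with coefficients in $\mathbb N$ and $\alpha\in k$, with the following property. Call $L$ resonant at $\lambda$ if $L(\lambda)+\alpha\in\mathbb Z$ for one of these pairs. For each lattice $N$ there is $C\geq0$ such that, if $|\operatorname{Re}L(\lambda)|>C$ for all resonant $L$, then $N$ specializes to $j_\xi$ at $\lambda$. Here $\xi\ne0$ is any integer vector with $L(\xi)\operatorname{Re}L(\lambda)>0$ for all resonant $L$.*

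Theorem 4 is close to the flatness and specialization results of [DY], although its proof here is independent of them. The principal new results are Theorems 1 and 2 and the growth estimate in Theorem 3.1.

By the Lefschetz principle we take $k=\mathbb C$ when convenient, keeping $\operatorname{Re}$ an arbitrary $\mathbb Q$-linear map.

## 2. Identifying the fibres

For $a\in\mathbb Z^r$, define a $\mathscr D_X$-linear automorphism of $\mathcal M$ by
$$\tau^a(v(s)f^s)=v(s+a)f^af^s.$$
It permutes lattices. For any two lattices $N,N'$,
$$\tau^{m\mathbf 1}N\subset N'\subset\tau^{-m\mathbf 1}N\qquad(m\gg0).\tag{2.1}$$
Indeed, write local generators of $N$ as $\sum_I s^Iv_If^s$. Since $\mathcal M/N'$ is supported on $D$, each $f^{m\mathbf 1}v_If^s$ lies in $N'$ for large $m$. This gives the first inclusion, and the second follows by symmetry.

**Proposition 2.1.** *Let $N$ be a lattice and $0\neq\xi\in\mathbb Z^r$. Suppose that*
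$$\text{for every }a\in\mathbb Z,\qquad(\tau^{m\xi+a\mathbf 1}N)_{(\lambda)}=N_{(\lambda)}\quad\text{for }m\gg0.\tag{$*$}$$
*Then $N$ specializes to $j_\xi$ at $\lambda$.*

*Proof.* By (2.1), every lattice $N'$ satisfies
$$(\tau^{m\xi}N')_{(\lambda)}=N_{(\lambda)}\qquad(m\gg0).\tag{2.2}$$
Let $I\subset R$ be the ideal of the line $s=\lambda+\sigma\xi$, and put $P=\mathcal M/I\mathcal M$. Translation by $\xi$ preserves $I$. By the usual description of a graph embedding, $P=\gamma_*(Mf^\lambda)$. The coordinate $z$ of $\mathbb G_m$ acts as $\tau^\xi$, and $\sigma=-\partial_zz$.

*Step 1.* Let $K_i$ be the kernel of $\operatorname{Tor}_i^R(N,R/I)\to\operatorname{Tor}_i^R(\mathcal M,R/I)$. It is coherent over $\mathscr D_X[s]$. Since $\mathcal M$ is the filtered union of its lattices, $K_i$ maps to zero in $\operatorname{Tor}_i^R(N',R/I)$ for some lattice $N'\supset N$.

Applying $\tau^{m\xi}$ gives the same assertion for the pair $\tau^{m\xi}N\subset\tau^{m\xi}N'$. For large $m$, both localize to $N_{(\lambda)}$. Hence $(K_i)_{(\lambda)}=0$. As $\mathcal M$ is $R$-flat, the higher Tor groups of $N_{(\lambda)}$ with $R/I$ vanish, and $(N/IN)_{(\lambda)}$ embeds in $P_{(0)}$.

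*Step 2.* Let $V^\bullet$ be the Kashiwara–Malgrange filtration along $z=0$ [Ka2]. Normalize it so that the eigenvalues of $\partial_zz$ on $\operatorname{gr}^m_V$ have real part in $[m,m+1)$. For $m\ge1$, the modules $u_!P$ and $u_*P$ have the same $V^m$. Moreover $V^{m+1}=zV^m$, and $V^m_{(0)}$ is independent of $m\geq1$.

Choose a lattice $N'$ whose image generates the holonomic module $P$ over $\mathscr D_{X\times\mathbb G_m}$. The image $P'$ of $\sum_{l\ge0}\tau^{l\xi}N'$ is coherent over $\mathscr D_X[\sigma]\langle z\rangle$, and $\bigcup_m z^{-m}P'=P$. Thus there is $c$ with $V^{m+c}\subset z^mP'\subset V^{m-c}$ for all large $m$. Together with (2.2) and Step 1, this gives
$$(N/IN)_{(\lambda)}=V^1_{(0)}.$$

*Step 3.* On $u_!P$, the map $\partial_z:\operatorname{gr}_V^{m+1}\to\operatorname{gr}_V^m$ is bijective for all $m$. This is automatic except at eigenvalue $0$, where it characterizes the $!$-extension. Therefore
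$$\mathrm{pr}_*u_!P=\operatorname{Cone}(\partial_z:V^2\to V^1)\cong\operatorname{Cone}(\sigma:V^1\to V^1).$$
By Steps 1 and 2, this is $N\otimes^L_Rk_\lambda$. It is concentrated in degree zero because $P$ has no $\sigma$-torsion. These identifications restrict to the natural ones on $U$. ∎

**Proof of Theorem 4.** Let $N_0=\mathscr D_X[s]M_0f^s$, where $M_0\subset j_*M$ is $\mathcal O_X$-coherent and generates $M$ on $U$. Sabbah's theorem [Sab] gives a finite product $b=\prod(L(s)+\alpha)$, with factors of the stated kind, such that $bN_0\subset\tau^{\mathbf 1}N_0$. We use these pairs $(L,\alpha)$.

For a standard basis vector $e_i$ we have $\tau^{\mathbf 1}N_0\subset\tau^{e_i}N_0\subset N_0$. Hence $\tau^aN_0$ and $\tau^{a+e_i}N_0$ have the same localization at $\lambda$ whenever $b(\lambda+a)\ne0$.

Put $C_0=\max(|\operatorname{Re}\alpha|+L(\mathbf 1))$ and
$$\Omega=\{a\in\mathbb R^r:\ \operatorname{sgn}(L(\xi))\,(\operatorname{Re}L(\lambda)+L(a))>C_0\text{ for all resonant }L\}.$$
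This set is convex. Any two of its integer points can be joined by unit steps staying within sup-distance $1$ of the segment between them. Along such a path $b(\lambda+a)\ne0$. So $(\tau^aN_0)_{(\lambda)}$ is independent of $a\in\Omega\cap\mathbb Z^r$.

Choose $c\geq0$ with $\tau^{c\mathbf 1}N_0\subset N\subset\tau^{-c\mathbf 1}N_0$, and put $C=C_0+c\max L(\mathbf 1)$. The hypothesis gives $\pm c\mathbf 1\in\Omega$. Also $m\xi+(a\pm c)\mathbf 1\in\Omega$ for $a\in\mathbb Z$ and $m\gg0$. Thus $(*)$ holds. ∎

## 3. Growth along exceptional divisors

### Preliminaries

To prove Theorem 1 we verify $(*)$, which is local on $X$. In §§3–6 we therefore assume that $X$ is affine with étale coordinates $x_1,\dots,x_n$, and that $D=\operatorname{div}h$.

We also assume that $\operatorname{Re}$ takes values in $\mathbb Q$. This loses nothing. For fixed $\lambda$, the sheaf $\overline E$ and the hypotheses of Theorem 1 are determined by finitely many linear inequalities, with rational coefficients, in finitely many values of $\operatorname{Re}$. Such a system has a rational solution if it has a real one.

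We use the theorem of Kedlaya and Mochizuki [Ke, Mo] in the following form. There is a log resolution with the property below at each closed point of $B$. Choose coordinates with $B=\{y_1\cdots y_l=0\}$. For sufficiently divisible $e$, the connection over
$$k[[y_1^{1/e},\dots,y_l^{1/e},y_{l+1},\dots,y_n]][1/h]$$
has a basis $b_1,\dots,b_\rho$ in which
$$\nabla=d+d\Phi+\sum_{i\le l}\Gamma_i\,\frac{dy_i}{y_i},\qquad\Phi=\operatorname{diag}(\varphi_j).\tag{3.1}$$
Each $\varphi_j$ is zero or a unit times a nonconstant monomial in $y_1^{-1/e},\dots,y_l^{-1/e}$. The $\Gamma_i$ are constant, upper triangular, and commute with one another and with $\Phi$. After multiplying the basis vectors by monomials, the eigenvalues of the $\Gamma_i$ have real part zero. For regular $E$, any log resolution works, with $\Phi=0$.

The order of $\sum c_jb_j$ along $y_i=0$ is then $\min_j\operatorname{ord}_{y_i}c_j$. For a $\mathbb Q$-divisor $A=\sum a_SS$ supported on $B$, let $\mathcal E^{\ge A}$ and $\mathcal E^{>A}$ be the sheaves of meromorphic sections with $w_S\ge a_S$, respectively $w_S>a_S$, for all $S$. These are the locally free Deligne–Malgrange lattices. They form a parabolic bundle, compatibly with exterior powers.

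**Theorem 3.1.** *Every section $v$ of $\overline E$ satisfies $w_S(v)\ge-t_!\,d_S$ for every component $S$ of $B$.*

The proof combines a maximum principle, modelled on the negativity lemma, with a convexity argument resembling the Plücker formulas for associated curves.

### A maximum principle

Let $0\ne v\in\Gamma(U,\bigwedge^iE)$. Call $S$ *stable for $v$* if there is a rational $1$-form $\alpha$ on $Y$ such that
$$w_S(\nabla v-\alpha\otimes v)>w_S(v).$$
Here orders of forms are measured in a basis of $\Omega^1_Y(\log B)$.

**Lemma 3.2.** *Suppose that $w_S(v)\ge0$ for all non-exceptional $S$, and that $m=\max_S(-w_S(v)/d_S)$ is positive. Then some $S$ attaining this maximum is not stable for $v$.*

*Proof.* Call $S$ *extremal* if it attains the maximum. Extremal components are exceptional. Suppose that all of them are stable.

Let $c$ be the largest dimension of $\pi(S)$ for extremal $S$. Intersect $Y$ with the pullbacks of $c$ general hyperplane sections of $X$ and with $n-2-c$ general very ample divisors. We obtain a smooth surface $\Sigma$ transverse to the strata of $B$. The extremal components cut out a nonempty union $\Delta$ of smooth complete curves, all contracted by $\pi$.

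The exterior powers of the bases (3.1) restrict to bases of the same shape on $\Sigma$, apart from the monomial condition on the $\varphi_j$, which is not needed here. By genericity, restriction preserves the orders of $v$ and the stability relations.

Let $C$ be a component of $S\cap\Sigma$ with $S$ extremal. Let $\alpha$ be the restriction of the form in the definition of stability, and put $w=w_S(v)=-md_S$. At $p\in C$ choose coordinates $y,z$ with
$$C=\{y=0\},\qquad h=\text{unit}\cdot y^{d_S}z^{d'}.$$
Here $d'=d_{S'}$ if a second component $S'=\{z=0\}$ passes through $p$, and $d'=0$ otherwise.

Write $v=\sum c_jb_j$ in the formal basis at $p$. Let $j$ be the largest index with $\operatorname{ord}_yc_j=w$, and let $o_p$ be the $z$-order of the coefficient of $y^w$ in $c_j$. Then $o_p\ge w_{S'}(v)$ at a crossing, and $o_p\ge0$ elsewhere. Consequently
$$o_p+md'\ge0,\quad\text{with strict inequality if $p$ lies on a non-extremal $S'$.}\tag{3.2}$$

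Take the $b_j$-coordinate of the stability relation. By triangularity and the choice of $j$,
$$\alpha=\frac{dc_j}{c_j}+d\varphi_j+\gamma\frac{dy}y+\gamma'\frac{dz}z+(\text{terms of positive $y$-order}),$$
where $\operatorname{Re}\gamma=\operatorname{Re}\gamma'=0$. In the field $k((z^{1/e}))((y^{1/e}))$, the form $dc_j/c_j$ differs from $w\,dy/y+o_p\,dz/z$ by an exact form.

Let $\operatorname{Res}_p$ of a $2$-form be the coefficient of $dy\wedge dz/(yz)$ in its expansion in this field. It vanishes on exact forms and on forms of positive $y$-order. Hence
$$\operatorname{Res}_p\Big(\frac{dh}h\wedge\alpha\Big)=d_S(o_p+\gamma')-d'(w+\gamma).$$
Its real part is $d_S(o_p+md')$.

The residues of a rational $2$-form along a complete curve on a surface sum to zero [Pa]. By (3.2), therefore, $C$ meets no non-extremal component.

It follows that the part $\Delta'$ of $\operatorname{div}(h|_\Sigma)$ supported on $\Delta$ is disjoint from the rest of this principal divisor. So $\Delta'^2=0$. This contradicts the negative definiteness of the intersection form on contracted curves. ∎

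### Proof of Theorem 3.1

Let $Q_S$ be the $\mathcal O_{Y,S}$-span of $\Gamma(X,\overline E)$. At the generic points of $D$, a vector field lowers orders by at most $\kappa+1$. Thus $h^{\kappa+1}\nabla_{\partial/\partial x_i}$ preserves $\overline E$, and
$$\nabla Q_S\subset h^{-(\kappa+1)}\,\Omega^1_Y(\log B)\otimes Q_S.\tag{3.3}$$
The same inclusion holds for the exterior powers of $Q_S$.

A lattice and a periodic chain of lattices over a discrete valuation ring admit a common adapted basis. So $Q_S$ has a basis $q_1,\dots,q_\rho$ with
$$w_S\Big(\sum c_jq_j\Big)=\min_j(\operatorname{ord}_Sc_j+g_j),\qquad g_1\le\dots\le g_\rho.$$
The least order on $\bigwedge^iQ_S$ is $W_i(S)=g_1+\dots+g_i$. Put
$$m_i=\max\Big\{0,\ \max_S\frac{-W_i(S)}{d_S}\Big\},\qquad m_0=0.$$
A general $k$-linear combination $v$ of $i$-fold wedges of generators of $\overline E$ has $w_S(v)=W_i(S)$ for every $S$. These orders are nonnegative for non-exceptional $S$.

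If $i=\rho$, every $S$ is stable for $v$, because $\bigwedge^\rho E$ has rank one. Lemma 3.2 gives $m_\rho=0$.

Now let $0<i<\rho$, and suppose that $g_{i+1}-g_i>(\kappa+1)d_S$ at some $S$. The coefficient of $q_1\wedge\dots\wedge q_i$ in $v$ is then a unit. So $\bigwedge^iQ_S=\mathcal O_{Y,S}\,v\oplus Q'$, where $Q'$ is spanned by the other basis wedges. All elements of $Q'$ have order at least $W_i(S)+g_{i+1}-g_i$. By (3.3), $S$ is stable for $v$.

If $m_i>0$, Lemma 3.2 therefore gives $S$ with $W_i(S)=-m_id_S$ and $g_{i+1}-g_i\le(\kappa+1)d_S$. Evaluating at this $S$ gives
$$m_{i-1}-2m_i+m_{i+1}\ge-\frac{g_{i+1}-g_i}{d_S}\ge-(\kappa+1).$$
The outer inequality is trivial if $m_i=0$. Hence the sequence $m_i-(\kappa+1)i(\rho-i)/2$ is convex. It vanishes at $i=0$ and $i=\rho$, so it is nonpositive. In particular $m_1\le t_!$. ∎

## 4. Lattices defined on the resolution

The construction in this section follows Kashiwara's direct image method [Ka1]; compare [DY].

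Put $\mathscr A=\mathscr D_X[s]$. Let $T_A$ be the module generated by $\mathcal E^{>A}$ over the logarithmic differential operators $\mathscr D_Y(\log B)$. If $E$ is regular, then $T_A=\mathcal E^{>A}$. Consider the complex of right $\mathscr A$-modules
$$C(A)^p=\Omega^p_Y(\log B)\otimes T_A\otimes_{\pi^{-1}\mathcal O_X}\pi^{-1}\mathscr A,\qquad0\le p\le n,$$
with differential
$$v\otimes P\longmapsto\nabla v\otimes P+\sum_i dx_i\wedge v\otimes\partial_{x_i}P+\sum_i\frac{df_i}{f_i}\wedge v\otimes s_iP.\tag{4.1}$$
The complex $R\pi_*C(A)[n]$ is the proper direct image of
$$(\omega_Y(B)\otimes T_A[s]f^s)\otimes^L_{\mathscr D_Y(\log B)}\mathscr D_Y,$$
so it has coherent cohomology over $\mathscr A$. Its restriction to $U$ is $\omega_U\otimes E[s]f^s$.

Trivialize $\omega_X$ by $dx_1\wedge\dots\wedge dx_n$, thereby identifying left and right modules. Let $V(A)$ be the image of the restriction map $R^n\pi_*C(A)\to\mathcal M$. It is a lattice, it decreases as $A$ increases, and
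$$\tau^aV(A)=V\Big(A+\sum_SL_S(a)S\Big).\tag{4.2}$$

Put $A_-=-t_!\pi^*D$. By Theorem 3.1, a section of $\omega_X\otimes\overline E$ pulls back to a section of $\omega_Y(B)\otimes\mathcal E^{>A_-}$. This is a cocycle of top degree in $C(A_-)$. Therefore
$$N^{\rm can}\subset V(A_-).\tag{4.3}$$

Fix $\lambda$. If $E$ is regular, call $S$ *active* when $-L_S(\lambda)$ is an exponent along $S$. Otherwise call every $S$ active.

**Lemma 4.1.** *The submodule $V(A)_{(\lambda)}$ depends only on the set*
$$J(A)=\{S\text{ active}:\ a_S+\operatorname{Re}L_S(\lambda)\ge0\}.$$

*Proof.* Compare two divisors having the same $J$ with their coefficientwise maximum, changing one coefficient at a time. This reduces us to $A'=A+\delta S$ with $0<\delta\le1$ and $J(A)=J(A')$. Locally write $S=\{y_1=0\}$ and $\eta=y_1\partial_{y_1}$.

We claim that $T_A/T_{A'}$ is killed by $y_1$, and by a polynomial in $\nabla_\eta$ whose roots $\alpha$ satisfy
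$$a_S<\operatorname{Re}\alpha\le a_S+\delta.$$
If $E$ is regular, $\nabla_\eta$ acts by the residue. The claim then holds, and the roots are exponents.

In general, use (3.1). The completion of $T_A$ is the Galois invariant part of
$$\bigoplus_j\{c\,b_j:\ \operatorname{ord}_{y_i}c>a_i\text{ for all }i\le l\text{ along which }\varphi_j\text{ has no pole}\}.$$
Indeed, this module is stable under logarithmic vector fields. Conversely, if $\varphi_j=\text{unit}\cdot y^{-\mu}$ with $\mu_i>0$, then $y_i\partial_{y_i}\varphi_j=\text{unit}\cdot y^{-\mu}$. Repeated differentiation therefore produces all powers of $y^{-\mu}$ in this summand.

Only summands for which $\varphi_j$ has no pole along $S$ contribute to $T_A/T_{A'}$. For these, $\eta\varphi_j$ has positive $y_1$-order. So $\nabla_\eta$ acts on the graded piece of $y_1$-order $o$ as $o+\Gamma_1$. This proves the claim.

Since $J(A)=J(A')$, we have $\alpha+L_S(\lambda)\ne0$ for all these roots. By Cartan's formula, contraction with $\eta$ is a local null-homotopy of the endomorphism $\nabla_\eta+L_S(s)$ of $C(A)/C(A')$. This endomorphism is invertible after localization at $\lambda$. The localized quotient is therefore acyclic, and $V(A)_{(\lambda)}=V(A')_{(\lambda)}$. ∎

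## 5. Generation for regular connections

**Theorem 5.1.** *If $E$ is regular and $A_+=t_*\pi^*D$, then $V(A_+)\subset N^{\rm can}$.*

The proof adapts the generation level argument for Hodge modules [Sai, MP]. Simpson's filtration [Si] takes the place of the Hodge filtration.

We use three results. Let $Z$ be a smooth projective complex variety with a fixed polarization and a simple normal crossing divisor.

1. A slope semistable logarithmic connection has a Griffiths transverse filtration whose graded Higgs sheaf is torsion free and slope semistable [La1, Theorem 5.5].
2. A torsion free, slope semistable logarithmic Higgs sheaf whose rational Chern classes all vanish is locally free [La2, Theorem 2.2 and §2.3].
3. Let $(H,\theta)$ be a nilpotent semistable logarithmic Higgs bundle with vanishing rational Chern classes, and let $\mathcal L$ be an ample line bundle. Then the complex $(\Omega_Z^\bullet(\log)\otimes H\otimes\mathcal L,\theta)$ has no hypercohomology in degrees greater than $\dim Z$ [Ar, Theorem 1].

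*Proof. Step 1: a cover.* Extend $\pi$ to a morphism $\bar\pi:\bar Y\to\bar X$ of smooth projective varieties such that $\bar B=\bar Y\setminus U$ has simple normal crossings. Let $\bar D$ be the closure of $D$. Since $\bar X$ is smooth, there is an exceptional divisor $\Theta$ with $-\Theta$ relatively ample.

For rational $0<\varepsilon'\ll\varepsilon\ll1$, put
$$A'=(t_*+\varepsilon)\bar\pi^*\bar D+\varepsilon'\Theta.$$
Then $-A'$ is relatively ample, and $\mathcal E^{\ge A'}|_Y=\mathcal E^{>A_+}$.

Take a finite Galois Kawamata cover $\nu:Z\to\bar Y$ [KMM, Theorem 1-1-1], with $Z$ smooth and $B_Z=\nu^{-1}(\bar B)_{\rm red}$ a simple normal crossing divisor. Choose it so ramified along $\bar B$ that $\nu^*A'$ is integral and the exponents of $\nu^*E$ have integral real parts. Let $\mathcal H$ be the Deligne extension of $\nu^*E$ whose residue eigenvalues have real part zero. Checking in codimension one gives
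$$\big(\nu_*(\Omega_Z^p(\log B_Z)\otimes\mathcal H(-\nu^*A'))\big)^{\rm Gal}=\Omega^p_{\bar Y}(\log\bar B)\otimes\mathcal E^{\ge A'}.\tag{5.1}$$

*Step 2: a filtration.* The Atiyah class of $\mathcal H$ is the image of its residues under the connecting map of the residue sequence [EV, Appendix B]. Taking traces against powers of the Atiyah class gives, for $p\ge1$,
$$p\operatorname{ch}_p(\mathcal H)=-\sum_{S\subset B_Z}\sum_\alpha\alpha\;\iota_{S*}\operatorname{ch}_{p-1}(\mathcal H_{S,\alpha}).$$
Here $\mathcal H_{S,\alpha}$ is the generalized $\alpha$-eigenbundle of the residue along $S$. The nilpotent part of a residue contributes nothing: on a blow-up of $S$ it is strictly triangular for a flag of subbundles, while the Atiyah class is triangular.

All Chern characters in this identity are rational classes. Applying $\mathrm{id}\otimes\operatorname{Re}$ to $H^{2p}(Z,\mathbb Q)\otimes\mathbb C$ shows that $\operatorname{ch}_p(\mathcal H)=0$. The case $p=1$ also shows that every saturated $\nabla$-stable subsheaf has degree zero. Thus $(\mathcal H,\nabla)$ is semistable.

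By results 1 and 2, there is a filtration by subbundles
$$0=F_{-1}\subset F_0\subset\dots\subset F_w=\mathcal H,\qquad\nabla F_j\subset\Omega^1_Z(\log B_Z)\otimes F_{j+1},$$
whose graded Higgs bundle is semistable with vanishing Chern classes. Deleting repeated terms preserves transversality and does not change that Higgs bundle. So we may assume
$$w\le\rho-1.$$

Let $q=\bar\pi\nu$. Let $K_m$ be the complex with terms
$$K_m^p=\Omega^p_Z(\log B_Z)\otimes\operatorname{gr}^F_{m+p-n}\mathcal H(-\nu^*A')$$
and with the Higgs field as differential. Apply result 3 to $\mathcal O(-\nu^*A')$ twisted by large powers of an ample bundle from $\bar X$. Serre vanishing and global generation give
$$R^iq_*K_m=0\qquad(i>n).\tag{5.2}$$
The complex $K_m$ is zero for $m>n+w$, and $K_{n+w}$ is a sheaf in degree zero. Since the fibres of $q$ have dimension less than $n$,
$$R^nq_*K_m=0\qquad(m\ge n+w).\tag{5.3}$$

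*Step 3: generators.* Work over $X$. Let $C$ be the complex with terms
$$\Omega^p_Z(\log B_Z)\otimes\mathcal H(-\nu^*A')\otimes_{q^{-1}\mathcal O_X}q^{-1}\mathscr A$$
and differential (4.1). By (5.1), Galois averaging gives a surjection $R^nq_*C\to V(A_+)$.

Let $\mathscr A_l$ denote the operators of order at most $l$, with the $s_i$ of order zero. Put $F^p_m=\Omega^p_Z(\log B_Z)\otimes F_{m+p-n}(-\nu^*A')$. Define subcomplexes $G_m\subset C_m\subset C$ by
$$C_m^p=F^p_m\otimes\mathscr A,\qquad G_m^p=\sum_{l\ge0}F^p_{m-l}\otimes\mathscr A_l.$$
The $C_m$ form a finite filtration by complexes of $\mathscr A$-modules, with $C_m/C_{m-1}=K_m\otimes\mathscr A$. The induced filtration on $G_m$ has quotients $K_{m-l}\otimes\mathscr A_l$. On all these quotients the differential is the Higgs field tensored with the identity.

By (5.2), $R^{n+1}q_*(G_m\cap C_{m-1})=0$. Hence $R^nq_*G_m$ surjects onto $R^nq_*K_m\otimes\mathscr A_0$. Now use the exact sequences
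$$R^nq_*C_{m-1}\to R^nq_*C_m\to R^nq_*K_m\otimes\mathscr A.$$
By induction and (5.3), $R^nq_*C$ is generated over $\mathscr A$ by the images of $R^nq_*G_m$ for
$$m\le n+w-1\le n+\rho-2.$$

*Step 4: their poles.* Near a generic point of $D$, the map $\pi$ is an isomorphism and $q$ is finite. There a section of $R^nq_*G_m$ is represented by a section of $q_*G_m^n$. Its average lies in $\omega_X(D)\otimes\mathcal E^{>t_*D}\otimes\mathscr A_m$.

The coefficients of its image in $\mathcal M$ therefore have order greater than
$$t_*-1-m\ge\beta-1.$$
Orders along components of $D$ lie in $[0,\beta]+\mathbb Z$, so these orders are nonnegative. Membership in $\overline E$ is tested at the generic points of $D$. Thus all the generators from Step 3 map into $\overline E[s]f^s\subset N^{\rm can}$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

**Part (a).** Since $L_S(\mathbf 1)\ge d_S$, we have $\operatorname{Re}L_S(\lambda)\ge t_!d_S$ for all $S$. By Lemma 4.1, $V(A)_{(\lambda)}$ is the same for all $A\ge A_-$.

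By (2.1) and (4.2), every lattice contains $V(A)$ for some $A\ge A_-$. So all lattices contained in $V(A_-)$ have the same localization at $\lambda$. By (4.3) and (2.1), this applies to any lattice $N\subset N^{\rm can}$ and to $\tau^{m\mathbf 1}N$ for $m\gg0$. Thus $(*)$ holds with $\xi=\mathbf 1$, and Proposition 2.1 applies.

**Part (c).** By (4.3) and Theorem 5.1,
$$V(A_+)\subset N^{\rm can}\subset V(A_-).$$
The hypothesis on $\lambda$ says that $J(A_+)=J(A_-)$. The hypothesis on $\xi$ shows that this set also equals
$$J\Big(A_\pm+\sum_SL_S(m\xi+a\mathbf 1)S\Big)\qquad(m\gg0).$$
Lemma 4.1 and (4.2) now give $(*)$.

**Part (b).** This is the case $\xi=-\mathbf 1$ of (c). ∎

**Corollary 3.** The formulas for $j_!E$ and $j_*E$ are immediate. The formula for $j_{!*}E$ follows by taking the image of $j_!E\to j_*E$.

Write $N=N^{\rm can}$. A number $\lambda$ is a root exactly when $N_{(\lambda)}\ne(\tau N)_{(\lambda)}$. The lattices $\tau^mN$ decrease with $m$. So $(*)$ with $\xi=1$ excludes $\operatorname{Re}\lambda\ge t_!$. Likewise, $(*)$ with $\xi=-1$, applied at $\lambda+1$, excludes $\operatorname{Re}\lambda<-t_*-1$. Finally $t_*+1<n+\rho$. ∎

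## 7. Optimality: proof of Theorem 2

For $f=x_1^d+\dots+x_n^d$ with $d\geq2$, the number $-n+n/d$ is a root of $b_f$. Take $E=\mathcal O_U^\rho$ and $\lambda=-(n-1)+n/d$. Then $(\mathcal M/N^{\rm can})_{(\lambda)}$ is nonzero and killed by a power of $s-\lambda$. So $N^{\rm can}_\lambda\to j_*(Ef^\lambda)$ is not surjective. Letting $d\to\infty$ gives the lower bound $n-1$.

For the other assertions it suffices to treat $n=2$, since we can take products with affine space. We use symmetric powers of rank two opers.

### The connection

Let $d>2(\rho+1)$ be even. Put
$$F=z^d-1,\qquad G=F^{\kappa+1},\qquad2q+2=(\kappa+1)d.$$
Define a rank two connection by
$$\nabla e=\frac{dz}G\,e',\qquad\nabla e'=\Big(\frac{\kappa^2F'^2}G-q(q+1)z^{2q}\Big)dz\;e.$$
If $\kappa=0$, it has simple poles with nilpotent residues at the zeros of $F$. If $\kappa>0$, its matrix in the local basis $e,\ e'/(\kappa F')$ is
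$$-d(F^{-\kappa})\begin{pmatrix}0&1\\1&0\end{pmatrix}+\text{holomorphic}.$$
This lattice therefore splits formally into the standard lattices of $\exp(\pm F^{-\kappa})$. In both cases the slopes are $\kappa$, and $e,e'$ span the lattice $\{w\ge0\}$.

The coordinates of $e$ in a flat basis solve
$$(Gu')'+\big(q(q+1)z^{2q}-\kappa^2F'^2/G\big)u=0.$$
At infinity this operator is proportional to $(z\partial_z+q)(z\partial_z+q+1)$, up to terms with coefficients $O(z^{-2})$. The exponents differ by one and there is no perturbation of order $z^{-1}$, so no logarithms occur. Hence the connection extends without singularity over infinity, and $e$ vanishes there to order $q$.

The resulting bundle on $\mathbb P^1$ has trivial determinant, because $e\wedge e'$ is horizontal. It contains $\mathcal O(q)$ as a subbundle, so it is $\mathcal O(q)\oplus\mathcal O(-q)$.

Let $\mathcal V$ be its $(\rho-1)$-st symmetric power. The largest and smallest degrees of its summands are $\pm Q$, where
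$$Q=q(\rho-1)=t_!d-(\rho-1).$$
Take $X=\mathbb A^2$ and $f=x^d-y^d$. Let $E$ be the pullback of $\mathcal V$ under $z=x/y$. It has rank $\rho$ and slopes at most $\kappa$, and
$$\Gamma(X,\overline E)=\bigoplus_lH^0(\mathbb P^1,\mathcal V(l)).$$
If $\kappa=0$, it is regular with $\beta=0$.

### Its cohomology

Let $l\in\mathbb Z$, and suppose that $\lambda=-(l+2)/d$ is not an integer. Put $Z_0=\{F=0\}$ and $H=H^2_{\rm dR}(U,Ef^\lambda)$.

The Euler field grades the de Rham complex, and the parts of nonzero weight are acyclic. Contraction with the Euler field identifies $H$ with $H^1_{\rm dR}$ of the weight zero part of $Ef^\lambda$, which is a connection on $\mathbb P^1\setminus Z_0$.

The weight zero part of $f^{\lambda+1}\overline E$ extends this connection to a bundle $\mathcal L$ on $\mathbb P^1$. Its formal exponents are $\lambda+1$, and
$$\mathcal L\cong\mathcal V(l+2-d),\qquad\Omega^1(\log Z_0)\otimes\mathcal L\cong\mathcal V(l).$$
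Integration by parts shows that the image of $(\mathscr D_X\overline Ef^\lambda)\,dx\wedge dy$ in $H$ is the image of the natural map
$$c_l:H^0(\mathcal V(l))\to H.$$

### Failure of $j_!$

Take $l=-Q$, so that
$$\lambda=t_!-\frac{\rho+1}d\notin\mathbb Z.$$
In the formal decomposition at a point of $Z_0$, the condition $\nabla v\in\Omega^1(\log Z_0)\otimes\mathcal L$ forces $v\in\mathcal L$. On regular summands this uses $\lambda\notin\mathbb Z$. On irregular summands it follows from the pole of $d\varphi$.

Thus $\ker c_l$ comes from $H^0(\mathcal L)=0$. Since $H^0(\mathcal V(-Q))\ne0$, we get $c_l\ne0$.

Suppose that $N^{\rm can}_\lambda\cong j_!(Ef^\lambda)$. This module has no nonzero quotient supported on $D$, so it is generated by the image of $f\overline Ef^s$. Hence $\mathscr D_X\overline Ef^\lambda=\mathscr D_X\overline Ef^{\lambda+1}$. But all weights in $\overline Ef^{\lambda+1}dx\wedge dy$ are positive. This forces $c_l=0$, a contradiction.

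Letting $d\to\infty$ proves that $t_!$ is optimal.

### Failure of $j_*$

Take $\kappa=0$ and $l=Q+d-4$, so that
$$\lambda=-\frac{\rho+1}2+\frac{\rho+1}d\notin\mathbb Z.$$
The logarithmic de Rham complex of $\mathcal L$ computes $H$ [De]. Hence
$$\operatorname{coker}c_l=\ker\big(H^1(\mathcal V(Q-2))\to H^1(\mathcal V(Q+d-4))\big).$$
The first cohomology group is nonzero and the second is zero. So $N^{\rm can}_\lambda\to j_*(Ef^\lambda)$ is not surjective. Letting $d\to\infty$ gives the lower bound $(\rho+1)/2$. ∎
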